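\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Reconstructing proper trees with repeated weights]{A logarithmic method for reconstructing proper trees\\ from the chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Keyprop}[thm]{Key Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We prove Stanley's tree isomorphism conjecture for a class of proper trees of unbounded diameter, in which many inner vertices may carry the same number of leaves. The class contains every proper tree of diameter at most seven whose central leaf numbers occur only once. The proof reduces the problem to a linear independence property of stars in the logarithm of the chromatic symmetric function.
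\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Stanley~\cite{S} asked whether a tree is determined by its chromatic symmetric function. The answer is affirmative for spiders (Martin--Morin--Wagner~\cite{MMW}), for caterpillars (Aliste-Prieto--Zamora~\cite{AZ}, Loebl--Sereni~\cite{LS}) and for trees of diameter at most five (Gonzalez--Orellana--Tomba~\cite{GOT}). Orellana and Tomba~\cite{OT} have reduced the whole problem to proper trees. For proper trees of arbitrary shape, the recent criteria of Zeng~\cite{Z} and Awan~\cite{A} require that every inner vertex be recognizable from its number of leaves. In this paper we treat trees in which these numbers are repeated. The result is a partial one: we settle neither Stanley's question itself nor its unrestricted case of diameter seven.

Let $p_1,p_2,\ldots$ be the power sums and let $\Lambda=\Q[p_1,p_2,\ldots]$. For a tree $T$ and $S\subset E(T)$, a \emph{block} of $S$ is the vertex set of a component of $(V(T),S)$. By \cite[Theorem 2.5]{S}, the chromatic symmetric function of $T$ is
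$$ X_T=\sum_{S\subset E(T)}(-1)^{|S|}\prod_{B}p_{|B|}, $$
where $B$ runs over the blocks of $S$. There are $|V(T)|-|S|$ blocks, so $X_T$ carries the same information as
$$ U_T=\sum_{S\subset E(T)}\prod_{B}p_{|B|}. $$
We say that $T$ is \emph{determined} if every tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$.

Suppose that $T$ has at least three vertices. Its \emph{core} $C$ is obtained by deleting all leaves, and the \emph{weight} $d(v)$ of $v\in V(C)$ is the number of leaves of $T$ adjacent to $v$. The pair $(C,d)$ determines $T$. We call $T$ \emph{proper} if $d(v)\ge 1$ for all $v$. A vertex of a tree is \emph{inner} if its degree is at least two, and an edge is \emph{inner} if both of its ends are inner. The criterion mentioned above reads as follows.

\begin{thm}[Zeng~\cite{Z}; see also Awan~\cite{A}]\label{thm1}
A proper tree is determined if the weight of each inner vertex of its core occurs at no other vertex of the core.
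\end{thm}

\section{Main results}\label{sec2}
From now on, a \emph{weighted tree} is a tree with positive integer weights $d(v)$ on its vertices, and all maps between weighted trees preserve weights. The \emph{type} of an edge $uv$ is the multiset $\{d(u),d(v)\}$. A weight $a$ is \emph{regular} in a weighted tree $C$ if no vertex of weight $a$ is inner, or if all vertices of weight $a$ have the same multiset of weights of neighbors.

\begin{thm}\label{main}
Let $T$ be a proper tree with core $C$. Suppose that each inner edge $uv$ of $C$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(a)] $d(u)\ne d(v)$, and the edges of $C$ of type $\{d(u),d(v)\}$ have a common vertex.
\item[(b)] All weights occurring in one of the two components of $C-uv$ are regular in $C$.
\end{itemize}
Then $T$ is determined.
\end{thm}

Under the hypothesis of Theorem \ref{thm1}, every inner edge satisfies both (a) and (b). Further consequences are given in \S\ref{sec3}.

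For weighted trees $K$ and $C$, let $N(K,C)$ be the number of subtrees of $C$ isomorphic to $K$. We write $C\equiv_k C'$ if $N(K,C)=N(K,C')$ for all $K$ with at most $k$ edges. A \emph{star} is a tree without inner edges. We deduce Theorem \ref{main} from the next theorem, which holds for all proper trees.

\begin{thm}\label{thm2}
Let $T$ be a proper tree and $T'$ a tree with $X_T=X_{T'}$. Then $T'$ is proper, and the cores $C,C'$ have the following properties.
\begin{itemize}
\item[(i)] $C\equiv_2C'$.
\item[(ii)] Let $k\ge 2$ and $C\equiv_{k-1}C'$. If $N(K,C)=N(K,C')$ for every $K$ with $k$ edges which is not a star, then $C\equiv_kC'$.
\item[(iii)] If $N(K,C)\le N(K,C')$ for every path $K$ with three edges, then equality holds for every such path.
\end{itemize}
\end{thm}

We first extract two invariants of the core from $X_T$. For a weighted tree $C$ and $\ep\in\{0,1\}$, put
$$ U^{\ep}_C=\sum_{S\subset E(C)}\prod_Bp_{d(B)+\ep|B|},\qquad d(B)=\sum_{v\in B}d(v). $$
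This is the $W$-polynomial of Noble--Welsh~\cite{NW} for the weights $d+\ep$. The case $\ep=1$ of the following lemma is the specialization used in \cite{AZ}. The case $\ep=0$ comes from the expansion in the star basis, as developed in Aliste-Prieto--de Mier--Orellana--Zamora~\cite{AMOZ}.

\begin{lem}\label{lem1}
In the situation of Theorem \ref{thm2}, the tree $T'$ is proper and $U^{\ep}_C=U^{\ep}_{C'}$ for $\ep=0,1$.
\end{lem}
\begin{proof}
Let $L\colon t\Lambda[t]\to\Lambda$ be the $\Lambda$-linear map with $L(t^j)=p_j$, and put $s=t+p_1$. A leaf of $T$ either lies in the block of its neighbor or forms a block by itself. Hence
\begin{equation}
U_T=\sum_{S\subset E(C)}\prod_BL\bigl(t^{|B|}s^{d(B)}\bigr), \label{eq1}
\end{equation}
whether or not $T$ is proper. Put $y_j=L(ts^j)$ for $j\ge 0$. Then $y_0=p_1$ and $y_j-p_{j+1}\in\Q[p_1,\ldots,p_j]$, so the $y_j$ are free generators of $\Lambda$. Since $t=s-y_0$, we have
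$$ L(t^bs^d)=\sum_{i=0}^{b-1}\binom{b-1}{i}(-y_0)^{b-1-i}y_{d+i}. $$
Give $y_j$ the degree $j$, and let $l$ be the number of leaves of $T$. By (\ref{eq1}), $U_T$ has no terms of degree less than $l$, and its part of degree $l$ is
\begin{equation}
\sum_{S\subset E(C)}(-y_0)^{|S|}\prod_By_{d(B)}. \label{eq2}
\end{equation}
Each side of an edge of $C$ contains a vertex of positive weight. So $y_l$ occurs in (\ref{eq2}) only for $S=E(C)$, and (\ref{eq2}) is nonzero. Therefore $U_T$ determines $l$, the polynomial (\ref{eq2}), and the number $m=|V(T)|-l$ of vertices of $C$.

A monomial with $m$ factors from $y_1,y_2,\ldots$ can arise in (\ref{eq2}) only from $S=\emptyset$, and it does arise exactly when $T$ is proper. Thus $T'$ is proper. For a proper tree, substituting $y_0\mapsto -1$ and $y_j\mapsto p_j$ $(j\ge 1)$ in (\ref{eq2}) gives $U^0_C$, and substituting $p_1\mapsto 0$ in (\ref{eq1}) gives $U^1_C$.
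\end{proof}

Next we take logarithms, as in the classical expansion of the chromatic polynomial over connected subgraphs (see Biggs~\cite{B}). Let $\mathcal{R}=\Q[p_1^{\pm1},p_2^{\pm1},\ldots]$. For a weighted tree $K$, take one variable $z_e$ for each edge and put
$$ \Phi^{\ep}_K=\prod_{v\in V(K)}p_{d(v)+\ep}^{-1}\cdot\sum_{S\subset E(K)}\ \prod_{e\in S}z_e\prod_Bp_{d(B)+\ep|B|}. $$
Its constant term is $1$. Let $\kappa^{\ep}(K)\in\mathcal{R}$ be the coefficient of $\prod_{e\in E(K)}z_e$ in $\log\Phi^{\ep}_K$.

\begin{lem}\label{lem2}
Suppose that $U^{\ep}_C=U^{\ep}_{C'}$. Then $C\equiv_0C'$. If moreover $C\equiv_{k-1}C'$ for some $k\ge 1$, then
\begin{equation}
\sum_K\bigl(N(K,C')-N(K,C)\bigr)\kappa^{\ep}(K)=0, \label{eq3}
\end{equation}
where $K$ runs over the isomorphism classes of weighted trees with $k$ edges.
\end{lem}
\begin{proof}
The term of $U^{\ep}_C$ indexed by $S$ has $|V(C)|-|S|$ factors. So the unique term with the most factors is $\prod_vp_{d(v)+\ep}$, which gives $C\equiv_0C'$. It also follows that $\Phi^{\ep}_C$ and $\Phi^{\ep}_{C'}$ become equal when every $z_e$ is replaced by a single variable $z$.

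Let $F\subset E(C)$. If we put $z_e=0$ for all $e\notin F$, then $\Phi^{\ep}_C$ becomes the product of the $\Phi^{\ep}_K$ over the components $K$ of $(V(C),F)$. Consequently the variables of any monomial of $\log\Phi^{\ep}_C$ are the edges of a subtree $K$, and its coefficient is the same as in $\log\Phi^{\ep}_K$. After putting $z_e=z$, the coefficient of $z^k$ in $\log\Phi^{\ep}_C$ is therefore
$$ \sum_{1\le|E(K)|\le k}N(K,C)\,c_k(K), $$
where $c_k(K)\in\mathcal{R}$ does not depend on $C$, and $c_k(K)=\kappa^{\ep}(K)$ if $K$ has $k$ edges. Comparing with the same expression for $C'$ gives (\ref{eq3}).
\end{proof}

For $k\ge 2$, denote by $(c;M)$ the star with central weight $c$ and multiset of leaf weights $M=\{b_1,\ldots,b_k\}$. For a set partition $\pi$ of $\{1,\ldots,k\}$, put $\mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. Expanding the logarithm, we get
\begin{equation}
\kappa^{\ep}(c;M)=\prod_{i=1}^kp_{b_i+\ep}^{-1}\cdot\sum_{\pi}\mu(\pi)\prod_{I\in\pi}\frac{p_{c+\ep+\sum_{i\in I}(b_i+\ep)}}{p_{c+\ep}}. \label{eq4}
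\end{equation}
A numerator here can cancel against a denominator, and this produces linear relations when only one value of $\ep$ is used (see \S\ref{sec41}). The essential point is that no relation holds for both values.

\begin{Keyprop}\label{key}
Let $k\ge 2$, and let $f$ be a finitely supported $\Q$-valued function on the weighted stars with $k$ edges. If
\begin{equation}
\sum_{(c;M)}f(c;M)\,\kappa^{\ep}(c;M)=0 \label{eq5}
\end{equation}
for both $\ep=0$ and $\ep=1$, then $f=0$.
\end{Keyprop}
\begin{proof}
Assume that $f\ne 0$, and let $a$ be the least central weight in its support. For $c\ge a$, the variables $p_{b+\ep}$ with $b<a$ enter (\ref{eq4}) only through the first product. Hence both relations (\ref{eq5}) split according to the multiset $R$ of entries of $M$ smaller than $a$. Restricting $f$, we may assume that $R$ is the same for all stars in the support, and that the central weight $a$ still occurs.

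Fix $\ep$ and put
$$ h=a+\ep,\qquad \gamma=(-1)^{k-1}(k-1)!,\qquad e_b=\frac{p_{b+\ep+h}}{p_{b+\ep}}\quad(b\ne a). $$
No $e_b$ involves $p_h$. The numerator of $e_b$ does not occur in $e_{b'}$ for $b'<b$, so the $e_b$ are algebraically independent over $\Q$.

Regard (\ref{eq4}) as a Laurent polynomial in $p_h$. All its numerators have index greater than $h$. Let $j$ be the number of entries of $M$ equal to $a$.
\begin{itemize}
\item If $c>a$, then only the power $p_h^{-j}$ occurs, and $j\le k-|R|$.
\item If $c=a$, then the lowest power is $p_h^{-k-j}$. It comes from the partition into singletons, and its coefficient is
\begin{equation}
\gamma\,p_{2h}^{\,j}\prod_{b\in R}e_b\prod_{b\in M,\ b>a}e_b. \label{eq6}
\end{equation}
\end{itemize}
Let $j_0$ be the largest value of $j$ among the stars $(a;M)$ in the support. If $j_0\ge 1$ or $R\ne\emptyset$, then only the stars $(a;M)$ with $j=j_0$ contribute to the coefficient of $p_h^{-k-j_0}$ in (\ref{eq5}). Their contributions (\ref{eq6}) are linearly independent, which is a contradiction. Thus $j_0=0$ and $R=\emptyset$.

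Now take the coefficient of $p_h^{-k}$. The contributing stars are those with central weight $a$ and the stars $(c;a^k)$ with $c>a$, where $a^k=\{a,\ldots,a\}$. Define
$$ Q(x_1,\ldots,x_k)=\sum_{\pi}\mu(\pi)\prod_{I\in\pi}x_1x_2\cdots x_{|I|}. $$
For $c>a$ we have the telescoping product
$$ \frac{p_{c+\ep+ih}}{p_{c+\ep}}=e_ce_{c+h}\cdots e_{c+(i-1)h}, $$
so the coefficient in question is a polynomial in the $e_b$. By algebraic independence we may replace the $e_b$ by indeterminates $E_b$, and we obtain
\begin{equation}
\gamma\sum_Mf(a;M)\prod_{b\in M}E_b+\sum_{c>a}f(c;a^k)\,Q(E_c,E_{c+h},\ldots,E_{c+(k-1)h})=0. \label{eq7}
\end{equation}
This holds for $h=a$ and for $h=a+1$, and the first sum does not depend on $h$. Hence the second sum is the same for both values of $h$.

Suppose that $f(c;a^k)\ne 0$ for some $c>a$, and take the largest such $c$. The variable $x_k$ occurs in $Q$, namely in the single term $x_1\cdots x_k$. So $E_{c+(k-1)(a+1)}$ occurs in the second sum for $h=a+1$. Since $k\ge 2$, it does not occur there for $h=a$. This is impossible, so the second sum is zero. Then (\ref{eq7}) gives $f(a;M)=0$ for all $M$, contrary to the choice of $a$.
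\end{proof}

For part (iii) of Theorem \ref{thm2}, we use a specialization which sees only paths.

\begin{lem}\label{lem3}
Let $\sigma\colon\mathcal{R}\to\Q[\tau]/(\tau^2)$ be the homomorphism with $\sigma(p_j)=1+j^2\tau$, and let $K$ have at least two edges. Then $\sigma(\kappa^0(K))=2d(u)d(v)\tau$ if $K$ is a path with ends $u,v$, and $\sigma(\kappa^0(K))=0$ otherwise.
\end{lem}
\begin{proof}
For a block $B$ we have
$$ \sigma\Bigl(p_{d(B)}\prod_{v\in B}p_{d(v)}^{-1}\Bigr)=1+2\tau\sum_{\{u,v\}\subset B}d(u)d(v), $$
the sum being over pairs of distinct vertices. Two vertices $u,v$ lie in one block of $S$ exactly when $S$ contains the path $[u,v]$ between them. Summing over $S$ and taking the logarithm, we get
$$ \sigma(\log\Phi^0_K)=\sum_e\log(1+z_e)+2\tau\sum_{\{u,v\}}d(u)d(v)\prod_{e\in[u,v]}\frac{z_e}{1+z_e}. $$
It remains to read off the coefficient of $\prod_ez_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
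By Lemma \ref{lem1}, $T'$ is proper and Lemma \ref{lem2} applies for both values of $\ep$. Part (ii) follows from (\ref{eq3}) and Key Proposition \ref{key}.

We have $C\equiv_0C'$. For a single edge of type $\{a,b\}$, the value of $\kappa^0$ is $p_{a+b}/(p_ap_b)$, and different types give different Laurent monomials. So (\ref{eq3}) yields $C\equiv_1C'$. Every tree with two edges is a star, so (i) follows from (ii).

Finally, apply $\sigma$ to (\ref{eq3}) with $k=3$ and $\ep=0$. By Lemma \ref{lem3}, the differences $N(K,C')-N(K,C)$ for the paths $K$ with three edges satisfy a linear relation with positive coefficients. This proves (iii).
\end{proof}

To apply Theorem \ref{thm2} (ii), we must count the subtrees which are not stars. This is where conditions (a) and (b) are used.

\begin{prop}\label{prop1}
Let $k\ge 3$ and $C\equiv_{k-1}C'$, and let $uv$ be an inner edge of $C$ satisfying {\rm (a)} or {\rm (b)}. If $K$ has $k$ edges and has an inner edge of the same type as $uv$, then $N(K,C)=N(K,C')$.
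\end{prop}
\begin{proof}
Let $\emb(K,C)=|\Aut K|\,N(K,C)$ be the number of embeddings of $K$ in $C$. For a vertex $w$, let $n_b(w)$ be its number of neighbors of weight $b$. For all $a$ and $b$, the three numbers
\begin{equation}
\sum_{d(w)=a}1,\qquad\sum_{d(w)=a}n_b(w),\qquad\sum_{d(w)=a}n_b(w)\bigl(n_b(w)-1\bigr) \label{eq8}
\end{equation}
count embeddings of trees with at most two edges. So they are the same for $C$ and $C'$.

\emph{Case} (a). We may assume that $u$ is common to all edges of the type of $uv$. Put $a=d(u)$, $b=d(v)$ and $r=n_b(u)\ge 1$. The last two numbers in (\ref{eq8}) are $r$ and $r(r-1)$. This forces $C'$ also to have exactly one vertex of weight $a$ with a neighbor of weight $b$, and that vertex has $r$ such neighbors.

Let $xy$ be an inner edge of $K$ with $d(x)=a$ and $d(y)=b$, and let $K_x,K_y$ be the components of $K-xy$ containing $x,y$. Write $K_x^+,K_y^+$ for these trees with the edge $xy$ added. Both have fewer than $k$ edges, because $xy$ is inner. Let $\hom$ count graph homomorphisms, injective or not. Every homomorphism from $K$, $K_x^+$ or $K_y^+$ to $C$ sends $x$ to $u$. Therefore
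$$ r\hom(K,C)=\hom(K_x^+,C)\hom(K_y^+,C), $$
and the same identity holds for $C'$.

Classify the homomorphisms from a tree $J$ by their images. This expresses $\hom(J,C)-\emb(J,C)$ as a linear combination of the numbers $N(J',C)$ with $|E(J')|<|E(J)|$, with coefficients independent of $C$. Taking $J=K_x^+$ and $J=K_y^+$, we get $\hom(K,C)=\hom(K,C')$. Taking $J=K$, we then get $\emb(K,C)=\emb(K,C')$.

\emph{Case} (b). Let $a$ be regular in $C$. If no vertex of weight $a$ is inner in $C$, then the same holds in $C'$, because $C\equiv_2C'$. Otherwise, for each $b$, the function $n_b$ is constant on the vertices of weight $a$ in $C$. By (\ref{eq8}) it has the same mean and the same variance in $C'$, so it takes the same constant value there.

We may assume that the component $D$ of $C-uv$ containing $u$ has only regular weights. We claim the following, whether or not $uv$ is inner. If $u'v'$ is an edge of $C$ or of $C'$ with $d(u')=d(u)$ and $d(v')=d(v)$, then its side containing $u'$, rooted at $u'$, is isomorphic to $D$ rooted at $u$.

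We use induction on $|V(D)|$. If the weight $d(u)$ occurs at no inner vertex, both sides are single vertices. Otherwise $u$ and $u'$ have the same multiset of weights of neighbors. Match the neighbors $w\ne v$ of $u$ with the neighbors $w'\ne v'$ of $u'$ according to weight, and apply the induction hypothesis to the edges $wu$ and $w'u'$. This proves the claim.

Now let $xy$ be an inner edge of $K$ with $d(x)=d(u)$ and $d(y)=d(v)$, and define $K_x$ and $K_y^+$ as before. Let $g$ be the number of embeddings of $K_x$ in $D$ sending $x$ to $u$. By the claim, every embedding of $K_y^+$ in $C$ or in $C'$ has exactly $g$ extensions to $K$. Since $K_y^+$ has fewer than $k$ edges,
$$ \emb(K,C)=g\emb(K_y^+,C)=g\emb(K_y^+,C')=\emb(K,C'). $$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_{T'}=X_T$. By Theorem \ref{thm2}, $T'$ is proper and its core $C'$ satisfies $C\equiv_2C'$. Let $\mathcal{P}$ be the set of types of inner edges of $C$.

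Consider a path $K$ with three edges. If the type of its middle edge lies in $\mathcal{P}$, then $N(K,C)=N(K,C')$ by Proposition \ref{prop1}. If not, then $N(K,C)=0$. So Theorem \ref{thm2} (iii) gives $N(K,C)=N(K,C')$ for all these paths. Every inner edge is the middle edge of such a path. Hence the types of all inner edges of $C'$ lie in $\mathcal{P}$.

Suppose that $C\equiv_{k-1}C'$ with $k\ge 3$, and let $K$ be a tree with $k$ edges which is not a star. Choose an inner edge of $K$. If its type lies in $\mathcal{P}$, then $N(K,C)=N(K,C')$ by Proposition \ref{prop1}. Otherwise both numbers are zero, since an embedding sends inner edges to inner edges. By Theorem \ref{thm2} (ii), $C\equiv_kC'$.

By induction, $N(C,C')=N(C,C)=1$. The two cores have equally many vertices, so they are isomorphic as weighted trees, and $T\cong T'$.
\end{proof}

\section{For particular families of trees}\label{sec3}
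In this section we specialize Theorem \ref{main}. Call a vertex of the core \emph{marked} if no other vertex of the core has its weight. Theorem \ref{thm1} asks that both ends of every inner edge be marked. One end is enough.

\begin{cor}\label{cor1}
A proper tree is determined if every inner edge of its core has a marked end.
\end{cor}
\begin{proof}
If $u$ is marked, then $d(u)\ne d(v)$, and every edge of the type of $uv$ contains $u$. So (a) holds.
\end{proof}

\begin{cor}\label{cor2}
A proper tree of diameter at most seven is determined if its central vertices are marked.
\end{cor}
\begin{proof}
The core has the same center and has diameter at most five. So each of its inner edges contains a central vertex.
\end{proof}

No condition relates the weights of the other vertices to each other. For instance, in diameter seven one may give the two central vertices the weights $3$ and $4$, and distribute the weights $1$ and $2$ arbitrarily over the rest of the core. Condition (b) covers trees with many symmetries, which may have no marked vertex at all.

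\begin{cor}\label{cor3}
A proper tree is determined if any two vertices of its core with equal weights lie in one orbit of its automorphism group.
\end{cor}
\begin{proof}
Every weight is regular, so (b) holds.
\end{proof}

\begin{cor}\label{cor4}
Let $C$ be any tree with $m\ge 2$ vertices. Attach $d(v)$ leaves to each vertex $v$, where the $d(v)$ are independent and uniform in $\{1,\ldots,q\}$. The resulting tree is determined with probability at least $1-m/q-m^2/q^2$.
\end{cor}
\begin{proof}
The ends of a given edge have equal weights with probability $1/q$. Two given disjoint edges have the same type with probability at most $2/q^2$, and there are fewer than $m^2/2$ such pairs. If none of these events occurs, then edges of the same type meet pairwise. In a tree, such edges have a common vertex, so (a) holds for every edge.
\end{proof}

Thus it suffices that $q/m\to\infty$. When the number of inner vertices is proportional to $m$, the hypothesis of Theorem \ref{thm1} holds with probability tending to $1$ only if $q/m^2\to\infty$.

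\section{Remarks}
\subsection{An example}\label{sec41}
Write $abc$ for the path with weights $a,b,c$. By (\ref{eq4}),
$$ \kappa^0(abc)=\frac{p_{a+b+c}}{p_ap_bp_c}-\frac{p_{a+b}\,p_{b+c}}{p_ap_b^2p_c}, $$
and hence
$$ \kappa^0(121)+\kappa^0(213)=\frac{p_6}{p_1p_2p_3}-\frac{p_3^2}{p_1^2p_2^2}=\kappa^0(321)+\kappa^0(212). $$
So Key Proposition \ref{key} fails if (\ref{eq5}) is assumed only for $\ep=0$. This relation is (\ref{eq3}) for the paths $12132$ and $13212$. They have the same $U^0$, and they form a well-known pair of compositions with equal ribbon Schur functions (Billera--Thomas--van Willigenburg~\cite{BTW}).

\subsection{Limits of the method}
If Key Proposition \ref{key} held for all weighted trees, then Lemmas \ref{lem1} and \ref{lem2} would show that every proper tree is determined. It does not hold in that generality. When all weights equal $1$, the element $\kappa^{\ep}(K)$ is a polynomial in the variables
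$$ r_j=p_{(j+1)(1+\ep)}\big/p_{1+\ep}^{\,j+1}\qquad(j\ge 1). $$
This polynomial does not depend on $\ep$, and it is homogeneous of degree $k=|E(K)|$ when $r_j$ has degree $j$. For $k=7$ there are $23$ trees but only $15$ such monomials. So linear independence alone cannot settle the general case.

\end{document}
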